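# Hardness of Inference Without the Grid-Minor Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Chandrasekaran, Srebro and Harsha proved that inference with binary variables is intractable on every sequence of graphs of growing treewidth. Their proof uses planar satisfiability, embeddings of planar graphs in grids, and the hypothesis that polynomial treewidth forces a large grid minor. That hypothesis is now a theorem, but a difficult one. We give a proof that needs none of these ingredients. It rests on the observation that two binary signals can cross on a 4-cycle. Under the original hypotheses, the result then follows from one identity and one picture, with a better exponent. A short argument based on Menger's theorem removes the grid-minor hypothesis from the super-polynomial lower bound.

## 1 INTRODUCTION

The partition function of a graphical model can be computed in time exponential in the treewidth of its graph. Chandrasekaran, Srebro and Harsha (2008), henceforth CSH, showed that no cleverly chosen graphs of large treewidth make this task easy, even with binary variables. They start from the **NP**-hardness of planar MAX 2-SAT, embed the planar instance in a grid, and embed the grid in the given graph.

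The last step assumes that treewidth polynomial in $g$ forces a $g\times g$ grid minor. Chekuri and Chuzhoy (2016) proved this, so the lower bound now needs only a complexity assumption (see also Faenza et al., 2018). Their proof has been simplified and sharpened (Chuzhoy, 2015; Chuzhoy and Tan, 2021; Hajiaghayi, 2026), but it remains long.

Some related lower bounds avoid grids by letting paths overlap. Marx (2007) and Kwisthout et al. (2010) do so with variables of unbounded cardinality. Kreutzer and Tazari (2010) use the grid-like minors of Reed and Wood (2012), in which two paths may share a vertex. The obstacle in our setting is that a binary variable cannot carry two signals.

**Main result** We prove both parts of the main theorem of CSH (their Theorem 5.1) in stronger form. If $\mathbf{NP}\not\subseteq\mathbf{P/poly}$, inference takes super-polynomial time on every sequence of graphs indexed by treewidth $k$. No grid theorem is assumed or cited for this. Under the hypotheses of their quantitative bound, we improve $2^{\Omega(k^{1/2r})}$ to $2^{\Omega(k^{1/r})}$.

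**Proof overview** A *layout* is a clique minor whose branch sets may cross each other on 4-cycles. Signed potentials make these crossings work, and modular arithmetic removes the signs. Hence a layout can count the solutions of a formula. Grids visibly contain layouts, and this already proves the theorem as CSH state it.

To find a layout without a grid, we take $t$ disjoint paths between every two of $n$ connected sets. We shrink their union to $O(n^4t^2)$ vertices, cut it into small regions, and pick one path for each pair at random. With positive probability, the chosen paths collide only two at a time, in regions where they can be separated or made to cross on a 4-cycle. To our knowledge this argument is new. Its classical ingredients are credited where they appear, and are proved in full.

**Organization** Sections 2 and 3 give definitions and state the problem. Section 4 reduces satisfiability to inference on a layout. Section 5 finds layouts in graphs of large treewidth, and a reader who grants the grid-minor hypothesis may skip it. Section 6 deduces the main results, and Section 7 concludes.

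## 2 BACKGROUND

### 2.1 GRAPHICAL MODELS AND INFERENCE

A binary model on a graph $G=(V,E)$ has a non-negative potential on each vertex and each edge. *Inference* is the computation of
$$Z(\psi)=\sum_{x\in\{0,1\}^V}\ \prod_{v\in V}\psi_v(x_v)\prod_{uv\in E}\psi_{uv}(x_u,x_v).$$

### 2.2 COMPLEXITY ASSUMPTIONS

A non-uniform algorithm may use advice that depends only on the input size. The *size* of a CNF formula is its number of variables plus its number of clauses. The non-uniform exponential-time hypothesis (ETH) says that 3-SAT on $v$ variables has no non-uniform $2^{o(v)}$-time algorithm. By the sparsification lemma (Impagliazzo et al., 2001), it also excludes time $2^{o(n)}$ for formulas of size $n$.

### 2.3 TREEWIDTH, MINORS AND LINKAGES

A *tree decomposition* assigns a bag of vertices to each node of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The *treewidth* is the minimum, over decompositions, of the largest bag size minus one. We use the elementary fact that every decomposition of an $N$-vertex graph has a bag whose deletion leaves components with at most $N/2$ vertices.

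A *minor* of $G$ is obtained by deletions and contractions. Its vertices correspond to disjoint connected *branch sets* in $G$. Let $\kappa(g)$ be least such that all graphs of treewidth above $\kappa(g)$ have a $g\times g$ grid minor. The *grid-minor hypothesis* is that $\kappa(g)=O(g^r)$ for some $r$.

A *$t$-linkage* from $A$ to $B$ is a set of $t$ vertex-disjoint paths from $A$ to $B$. Single-vertex paths are allowed. Menger's theorem says that the largest such $t$ equals the least size of a vertex set meeting all paths from $A$ to $B$.

## 3 PROBLEM STATEMENT

Let $G_k$ have treewidth $k$, for $k=1,2,\dots$. Let $T(k)$ be the running time of a possibly non-uniform inference algorithm on $G_k$, maximized over the potentials. Time is counted in bit operations, and our instances use only integer potentials with $O(k)$ bits. A correct algorithm must inspect every potential when all of them equal 1, so $G_k$ has at most $T(k)$ vertices and edges.

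Theorem 5.1 of CSH makes two assertions.

- (a) If $\mathbf{NP}\not\subseteq\mathbf{P/poly}$ and the grid-minor hypothesis holds, then $T(k)$ is super-polynomial.
- (b) If the ETH holds and $\kappa(g)=O(g^r)$, then $T(k)=2^{\Omega(k^{1/2r})}$.

Choosing $G_k$ to be the easiest graph of treewidth $k$ gives the same bounds for their "best case" complexity $\beta_f(k)$.

As in their proof, these bounds are the negations of $T(k)=k^{O(1)}$ and $T(k)=2^{o(k^{1/2r})}$. Our reduction applies to each $k$ separately. If satisfiability is assumed hard at all large sizes, our bounds therefore hold for all large $k$.

## 4 SATISFIABILITY AND INFERENCE

A *layout of order $n$* is a graph with some designated disjoint 4-cycles, called *crossings*. Each vertex outside the crossings has a label in $\{1,\dots,n\}$, and three conditions hold.

1. In a crossing $u_1u_2u_3u_4$, each $u_a$ has degree three and its third neighbor $v_a$ is labeled. The labels of $v_1,v_3$ agree, and so do those of $v_2,v_4$. We say that the crossing *joins* $v_1$ to $v_3$ and $v_2$ to $v_4$.
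2. The vertices with any one label are connected by the edges and joins among them.
3. Every two distinct labels occur at the ends of some edge.

For example, $K_n$ is a layout with no crossings.

The identity in the next proof is a variant of the familiar construction of a swap from three controlled gates. Gu and Perales (2012) use that construction for Ising models. The removal of negative weights follows Valiant (1979), and the passage from a minor to $G$ is as in CSH.

**Lemma 4.1.** *Suppose we are given a layout of order $n$ with $c$ crossings, as a minor of $G$. From a CNF formula $F$ of size $n$ with $\#F$ satisfying assignments, we can compute in polynomial time potentials $\psi$ on $G$, with values in $\{0,1,-1\}$, such that $Z(\psi)=8^c\,\#F$. If each $-1$ is replaced by $2^n$, then $F$ is satisfiable exactly when $Z\not\equiv0\pmod{2^n+1}$.*

*Proof.* Introduce bits $z_1,\dots,z_n$, one for each variable and each clause. Give a clause $j$ the factor $(-1)^{z_j}$. For each variable $i$ in that clause, add a factor that is 0 if $z_j=1$ and the value $z_i$ satisfies the clause, and is 1 otherwise. Summing over $z_j$ gives 1 if the clause is satisfied and 0 if not. So these factors define a signed model on $K_n$ with partition function $\#F$.

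Now consider the layout. Put the potential $(-1)^{xy}$ on the eight edges that meet each crossing. If $y_a$ is the value at $u_a$ and $x_a$ is the value at $v_a$, the crossing contributes
$$\sum_{y\in\{0,1\}^4}(-1)^{(y_1+y_3)(y_2+y_4)+\sum_a x_ay_a}=8\,(-1)^{x_1x_2}\,[x_1=x_3]\,[x_2=x_4].\tag{1}$$
Indeed, the sums over $y_1$ and $y_3$ give a factor 4 and force $x_1\equiv y_2+y_4\equiv x_3 \pmod 2$. The exponent becomes $(x_2+x_4)y_2+x_1x_4$, and summing over $y_2$ gives (1).

Put the equality potential $[x=y]$ on each edge whose ends have the same label. In every nonzero term, the vertices labeled $i$ now share one value $z_i$. Place the factors of the $K_n$ model on one vertex for each label and on one edge for each pair of labels. A crossing of labels $i$ and $j$ introduces the sign $(-1)^{z_iz_j}$. Cancel it by multiplying the factor for $ij$ by the same sign, or the factor for $i$ if $i=j$. With all other potentials equal to 1, the partition function is $8^c\,\#F$.

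To pass to $G$, put equality potentials inside the branch sets and force all vertices outside them to 0. Copy each potential of the layout to one corresponding vertex or edge, and set the remaining potentials to 1. This preserves the partition function.

Finally, $2^n\equiv-1\pmod{2^n+1}$, the modulus is odd, and $0\le\#F\le2^n$. □

**Lemma 4.2.** *The $(3n+1)\times(3n+1)$ grid contains a layout of order $n$.*

*Proof.* Set aside the top row and the left column, and divide the rest into $3\times3$ tiles. In tile $(i,j)$, keep these edges and labels:

```
             (j)
              |
(i) --- u1 -- u2     i
        |     |      |
        u4 -- u3 --- i
        |            |
        j --- j ---- i
```

The vertices in parentheses belong to the neighboring tiles, or to the row and column set aside. Delete all unused vertices and edges.

Label $i$ runs along the $i$th row of tiles, and label $j$ runs down the $j$th column. The bottom right edge of tile $(i,j)$ makes labels $i$ and $j$ adjacent. When $i=j$, it connects the two strands of that label. □

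## 5 TREEWIDTH AND LAYOUTS

Fix $n\ge2$ and let $m=\binom n2$.

### 5.1 MANY PATHS BETWEEN CONNECTED SETS

A *$t$-frame* in $G$ consists of disjoint vertex sets $T_1,\dots,T_n,C$, with each $T_i$ connected, such that $G[C]$ contains a $t$-linkage from $A_i$ to $A_j$ for all $i<j$. Here $A_i$ is the set of vertices of $C$ with a neighbor in $T_i$. The next lemma is a version of the mesh lemma of Diestel et al. (1999).

**Lemma 5.1.** *A graph with no $t$-frame has a tree decomposition with bags of size at most $(n+1)t$.*

*Proof.* Write $\Gamma(C)$ for the set of neighbors of $C$ outside $C$. Call a connected set $C$ *guarded* if $\Gamma(C)$ is covered by disjoint sets $T_1,\dots,T_n$ outside $C$, each connected or empty, and each containing at most $t$ vertices of $\Gamma(C)$. The components of $G$ are guarded.

We show by induction on $|C|$ that, for guarded $C$, the graph $G[C\cup\Gamma(C)]$ has a decomposition of the required kind with a bag containing $\Gamma(C)$. It suffices to find a nonempty $S\subseteq C$ with $|S|\le t$ such that every component of $C-S$ is guarded. The decompositions for those components can then be attached to the bag $\Gamma(C)\cup S$.

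If some $A_i$ is empty, let $S$ be any single vertex of $C$, and replace $T_i$ by $S$.

Otherwise some pair $A_i,A_j$ has no $t$-linkage in $G[C]$. Menger's theorem gives a separator $S$ with $|S|<t$, and an $|S|$-linkage with one path through each vertex of $S$. The set $S$ is nonempty because $C$ is connected. A component $C'$ of $C-S$ misses $A_i$ or $A_j$, say $A_j$. Add to $T_j$ the segments of these paths from $A_j$ up to and including $S$. The enlarged set is connected, contains $S$, avoids $C'$, and meets $\Gamma(C')$ only in $S$. Thus $C'$ is guarded. □

This implies a weak form of the separator theorem of Alon et al. (1990), which we iterate in the manner of Lipton and Tarjan (1980).

**Corollary 5.2.** *Let $s\ge1$. An $N$-vertex graph with no $K_n$ minor has a set of at most $4n^3N/\sqrt s$ vertices whose deletion leaves components with at most $s$ vertices.*

*Proof.* Suppose there is a $t$-frame with $t=\lceil m\sqrt N\rceil$. Choose one path from each linkage, uniformly and independently. The expected number of vertices on two or more chosen paths is at most $N\binom m2/t^2<1$. Some choice therefore gives disjoint paths, and hence a $K_n$ minor.

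So there is no such frame. By Lemma 5.1, deleting at most $(n+1)t\le n^3\sqrt N$ vertices leaves components with at most $N/2$ vertices. Repeat this in every component $C$ with more than $s$ vertices, charging $n^3/\sqrt{|C|}$ to each vertex of $C$. The components containing a given vertex at least halve each time. Its total charge is thus at most $n^3s^{-1/2}\sum_{a\ge0}2^{-a/2}<4n^3/\sqrt s$. □

### 5.2 SHRINKING THE PATHS

When an edge is contracted, the new vertex belongs to $A_i$ if either end did. We keep parallel edges. A linkage in a minor lifts to a linkage in the original graph.

The next proof refines the alternating-chain argument of Chekuri and Chuzhoy (2015), who obtained the bound $O(t^4)$. We claim no priority for the quadratic bound. Xu and Han (2013) study a closely related quantity, and Hajiaghayi (2026) reports sharper bounds for pairs of linkages due to Hayashi, Kawarabayashi and Kobayashi.

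**Lemma 5.3.** *Suppose that a graph has a $t$-linkage for each of two pairs of vertex sets, and that deleting or contracting any edge destroys this property. Then it has at most $8t^2$ edges.*

*Proof.* Color the linkages red and blue, and direct their paths. An uncolored edge could be deleted. An edge of both colors could be contracted, as could an edge of one color with an end on no path of the other color. So each edge has exactly one color, and both its ends lie in the set $U$ of vertices on paths of both colors. There are at most $2|U|$ edges, so it suffices to show that $|U|\le4t^2$.

Let $\rho(u)$ and $\sigma(u)$ be the red and blue successors of $u$, where they exist. A *red move* goes backward along one red edge, possibly after first traversing one blue edge in either direction. *Blue moves* are defined symmetrically.

We claim that red moves form no cycle. Suppose they lead cyclically through distinct vertices $u_1,\dots,u_\ell$. Then $\rho(u_{a+1})$ either equals $u_a$ or is joined to $u_a$ by a blue edge. Make it the new successor of $u_a$. This only permutes the values of $\rho$. Following successors from the red starting vertices therefore still gives $t$ disjoint paths to the red final vertices. These paths avoid the red edge leaving $u_1$, so that edge could be deleted, a contradiction. Likewise, blue moves form no cycle.

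The partial maps $\phi=\rho^{-1}\sigma$ and $\chi=\rho^{-1}\sigma^{-1}$, composed from right to left, are red moves. Each is injective and is undefined at no more than $2t$ vertices of $U$. So each partitions $U$ into at most $2t$ chains.

If $|U|>4t^2$, two distinct vertices $u,v$ share both a $\phi$-chain and a $\chi$-chain. Say $v=\phi^a(u)$ with $a\ge1$. Since red moves form no cycle, $u$ also precedes $v$ on the $\chi$-chain, so $v=\chi^b(u)$ with $b\ge1$. Then
$$u=\phi^{-a}\chi^{b}(u)=(\sigma^{-1}\rho)^{a-1}\,\sigma^{-1}\,(\sigma^{-1}\rho^{-1})^{b-1}\,\sigma^{-1}(u).$$
This is a closed sequence of blue moves, a contradiction. □

**Corollary 5.4.** *In a $t$-frame, $G[C]$ has a minor $H$ that is a union of $m$ $t$-linkages, one for each pair $A_i,A_j$, and has at most $n^4t^2$ vertices. Its degrees are at most $n^2$.*

*Proof.* Take a minimal minor $H$ in which all $m$ pairs have $t$-linkages. It is the union of these linkages, so its degrees are at most $2m\le n^2$.

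For each edge $e$, deleting $e$ leaves some pair $\alpha$ without a $t$-linkage, and contracting $e$ does the same to some pair $\beta$. These pairs differ, since $e$ lies on the linkage for $\alpha$, which survives the contraction. Assign $e$ to $\{\alpha,\beta\}$.

For fixed $\{\alpha,\beta\}$, delete and contract edges of $H$ for as long as both pairs retain $t$-linkages. Every edge $e$ assigned to $\{\alpha,\beta\}$ survives, because otherwise the result would be a minor of both or one of $H-e$ and $H/e$. By Lemma 5.3, there are at most $8t^2$ such edges.

Thus $H$ has at most $8t^2\binom m2$ edges. It has at most $mt$ components, so it has at most $8t^2\binom m2+mt\le n^4t^2$ vertices. □

### 5.3 SEPARATING OR CROSSING THE PATHS

**Lemma 5.5.** *Let $p,p',q,q'$ be vertices, not necessarily distinct, of a connected graph $R$. Suppose no vertex lies both on every $p$–$p'$ path and on every $q$–$q'$ path. Then either $R$ has disjoint $p$–$p'$ and $q$–$q'$ paths, or it has a 4-cycle minor whose branch sets contain $p,q,p',q'$ in this cyclic order.*

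*Proof.* Suppose a vertex $c$ separates $\{p,p'\}$ from $\{q,q'\}$. One of the pairs, say $p,p'$, is joined within a component of $R-c$. That component contains neither $q$ nor $q'$, so every $q$–$q'$ path avoids it. This gives the first outcome.

Otherwise Menger's theorem gives disjoint paths $P_1$ from $p$ to $q$ and $P_2$ from $p'$ to $q'$, after exchanging the names $q,q'$ if necessary. By hypothesis, no single vertex separates $P_1$ from $P_2$. So two disjoint paths join $P_1$ to $P_2$, with no interior vertex on either.

Split each $P_a$ into two subpaths, each containing an end of one joining path. This gives a 4-cycle minor with cyclic order $p,q,p',q'$ or $p,q,q',p'$. The latter order gives the first outcome. □

**Theorem 5.6.** *Every graph of treewidth at least $n^{100}$ has a layout of order $n$ as a minor.*

*Proof.* Put $t=n^{98}$, $s=n^{44}$ and $\Delta=n^2$. Lemma 5.1 gives a $t$-frame. Let $H$ be as in Corollary 5.4. We may assume that $H$ has no $K_n$ minor.

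*Regions.* Let $D$ consist of the set given by Corollary 5.2 for $H$, together with the ends of all $mt$ paths. Then
$$|D|\le 4t^2/n^{15}+n^2t\le5t^2/n^{15}.$$
Call the components of $H-D$ *regions*, and the edges between regions and $D$ *boundary edges*. A subset of a region is *heavy* if it meets at least $2\Delta$ boundary edges.

While some region $R$ has a vertex $c$ such that $R-c$ has two heavy components, add $c$ to $D$. Each addition increases the number of heavy regions. That number never exceeds $|D|/2$, since there are at most $\Delta|D|$ boundary edges. So $D$ at most doubles, and finally $|D|\le10t^2/n^{15}$.

For a vertex $c$ of a region $R$, let $X_c$ be $R$ with the heavy component of $R-c$ removed, if there is one. The set $X_c$ is connected, contains $c$, and meets at most $\Delta+\Delta\cdot2\Delta\le3\Delta^2$ boundary edges.

For distinct $c,c'\in R$, the sets $X_c$ and $X_{c'}$ are nested or disjoint. If $c'\in X_c$, any heavy component of $R-c$ lies within a heavy component of $R-c'$, so $X_{c'}\subseteq X_c$. The case $c\in X_{c'}$ is symmetric. In the remaining case, $X_c$ is connected, avoids $c'$ and contains $c$, so it lies in the heavy component of $R-c'$.

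Call two boundary edges, possibly equal, *close* if they meet a common $X_c$. By the nesting, each is close to at most $3\Delta^2$ boundary edges.

*Choice of paths.* Choose one path from each linkage, uniformly and independently. A given vertex or edge lies on a given chosen path with probability at most $1/t$. The probability that some two chosen paths share a vertex of $D$, or contain close edges, is at most
$$\binom m2\frac{|D|+3\Delta^3|D|}{t^2}\le\frac{n^4}{8}\cdot4n^6\cdot\frac{10}{n^{15}}\le\frac5{32}.$$
The probability that some three chosen paths meet the same region is at most
$$\binom m3\sum_R\frac{|R|^3}{t^3}\le\frac{n^6}{48}\cdot\frac{s^2\,n^4t^2}{t^3}=\frac1{48}.$$
Fix a choice for which neither event occurs.

*The layout.* Follow each chosen path. Whenever it enters a region, skip to its last vertex in that region. Call the result a *wire*. A wire visits each region at most once, entering and leaving by boundary edges of the original path. Distinct wires share no vertex of $D$, and each region is visited by at most two wires.

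In a region visited by one wire, connect its entry and exit by any path. Now suppose two wires visit $R$, with entries and exits $p,p'$ and $q,q'$. If a vertex $c$ lay on all $p$–$p'$ paths and all $q$–$q'$ paths in $R$, then $X_c$ would contain a vertex of each pair. The two chosen paths would then contain close edges. So Lemma 5.5 applies. Either connect the two wires disjointly within $R$, or reduce $R$ to a 4-cycle and declare it a crossing.

Contract each $T_i$ to a vertex labeled $i$. For $i<j$, attach the wire from $A_i$ to $A_j$ to the vertices $T_i$ and $T_j$ by one edge each. Give label $i$ to all its vertices outside crossings. Delete everything unused. The result is a layout of order $n$. □

## 6 MAIN RESULTS

### 6.1 EXACT INFERENCE

**Theorem 6.1.** *Let $G_k$ and $T(k)$ be as in Section 3.*

*(a) If $\mathbf{NP}\not\subseteq\mathbf{P/poly}$, then $T(k)$ is super-polynomial in $k$.*

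*(b) If the ETH holds and $\kappa(g)=O(g^r)$, then $T(k)=2^{\Omega(k^{1/r})}$.*

*Proof.* The graph $G_k$ has a layout of order $n$ as a minor whenever $k>\kappa(3n+1)$, by Lemma 4.2, or $k\ge n^{100}$, by Theorem 5.6. Take $G_k$ and this layout as advice. By Lemma 4.1, one call to the inference algorithm decides any formula of size $n$. Since $G_k$ has at most $T(k)$ vertices and edges, the total time is
$$(T(k)+n)^{O(1)}.\tag{2}$$

For (a), take $k=n^{100}$. If $T$ were polynomially bounded, SAT would lie in $\mathbf{P/poly}$. Under the grid-minor hypothesis, $k=\kappa(3n+1)+1$ serves equally well.

For (b), take $k=\kappa(3n+1)+1=O(n^r)$. If $T(k)=2^{o(k^{1/r})}$, then (2) is $2^{o(n)}$, contrary to the ETH. □

Two recent manuscripts claim to refute the ETH (see MIT Hardness Group et al., 2026). This would make part (b) vacuous, both here and in CSH. Part (a) is unaffected. So is the bound (2), which transfers any non-uniform lower bound for satisfiability to inference.

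### 6.2 APPROXIMATE INFERENCE AND BOUNDED POTENTIALS

CSH also treat additive approximation, and they ask whether hardness persists for potentials of bounded dynamic range. Changing the modulus handles both.

**Corollary 6.2.** *Theorem 6.1(a) holds even if all potentials take values in $\{1,2,3\}$, and the algorithm need only find $Z$ to within $1/3$ with probability at least $2/3$.*

*Proof.* In the signed potentials of Lemma 4.1, replace $-1$ by 2 and $0$ by 3. Then $Z\equiv8^c\,\#F\pmod3$, and rounding the estimate recovers the integer $Z$. A polynomial-time algorithm would therefore distinguish formulas with no solution from formulas with exactly one. SAT reduces to this task in randomized polynomial time (Valiant and Vazirani, 1986), and advice can replace the randomness (Adleman, 1978). □

## 7 CONCLUSION

The hardness of binary inference requires only a clique minor with crossings on 4-cycles, and this structure is much easier to find than a grid. Our argument does not produce a grid minor. We have not optimized the exponent 100, and the best grid theorems give a far smaller one through Lemma 4.2. It would be interesting to know whether treewidth nearly linear in $n$ already forces a layout of order $n$.
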